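\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\RR}{{\mathbb R}^3}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Infinite energy solutions for soft potentials]
{Infinite energy solutions to the homogeneous Boltzmann equation with soft potentials become Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large time behavior of infinite energy solutions to the homogeneous Boltzmann equation with soft potentials, with or without angular cut-off, and to the Landau equation, including the Coulomb case. The initial datum is only assumed to have finite entropy and a finite moment of low order. In contrast with Maxwellian molecules, no self-similar profile with a heavy tail appears. Every weak solution approaches in $L^1$ a Maxwellian whose temperature tends to infinity and is an explicit linear functional of the initial datum. The convergence holds along a set of times of density one. For inverse power laws and the Landau equation, data with finite Fisher information have solutions which converge with no exceptional times. The same method shows that finite energy solutions converge to equilibrium without any assumption on higher moments.
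\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the initial value problem
\begin{equation}\label{eq}
\partial_tf=Q(f,f)=\int_{\RR}\int_{S^2}B\,(f'f'_*-ff_*)\,d\sigma\,dv_*,\qquad f(0)=f_0,
\end{equation}
for a probability density $f(t)=f(t,v)$ on $\RR$. The symbols $f_*,f',f'_*$ stand for the values of $f$ at $v_*$ and at
$$
v'=V+\tfrac12|z|\sigma,\qquad v'_*=V-\tfrac12|z|\sigma,\qquad\text{where}\quad V=\tfrac12(v+v_*),\quad z=v-v_* .
$$
The collision kernel is $B=|z|^\gamma b(\cos\theta)$, with $\cos\theta=\sigma\cdot z/|z|$. One speaks of hard potentials if $\gamma>0$, of Maxwellian molecules if $\gamma=0$, and of soft potentials if $\gamma<0$.

When the energy $\int|v|^2f_0\,dv$ is finite, the H-theorem suggests that $f(t)$ tends to the Maxwellian with the same energy. When it is infinite there is no such Maxwellian, and one has to ask what replaces the trend to equilibrium.

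For Maxwellian molecules, Bobylev and Cercignani \cite{BC1} found self-similar solutions which spread exponentially fast and whose profiles have tails of order $|v|^{-3-a}$, $0<a<2$. Cannone and Karch \cite{CK} constructed infinite energy solutions for singular kernels and proved that these profiles attract the solutions with the corresponding tails. Their theory was extended in \cite{Mo,MYZ}; see also \cite{CGR} for the escape of mass to infinity. These works use the Fourier transform, which simplifies $Q$ only when $\gamma=0$.

For hard potentials, Mischler and Wennberg \cite{MW} showed that suitable bounds on lower moments already force the energy to be finite. For soft potentials, infinite energy solutions do exist: Morimoto, Wang and Yang \cite{MWY} constructed them for $\gamma\ge-2$. Bobylev and Cercignani \cite{BC2} discussed self-similar solutions in this case, which by scaling must spread like $t^{1/|\gamma|}$. To our knowledge, the large time behavior of infinite energy solutions has not been determined for any $\gamma<0$.

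We determine it for all $-3\le\gamma<0$. The asymptotic shape is always Maxwellian, and the tail of $f_0$ only decides how fast the temperature $T(t)$ grows. No symmetry and no regularity of the tail are required.

The reason is a separation of scales. A particle of large speed $|v|$ needs a time of order $|v|^{|\gamma|}$ to lose most of its energy. At time $t$, energy is therefore being released from speeds of order $R=t^{1/|\gamma|}$. The particles with such speeds have small total mass, so that $\sqrt{T(t)}\ll R$. They see the rest of the gas as being at rest, and their energy goes down to the thermal speed $\sqrt{T(t)}$ through a linear cascade. The bulk of the gas collides on the time scale $T(t)^{|\gamma|/2}\ll t$ and stays near equilibrium while it is heated. The main step in making this rigorous is Proposition \ref{prop:key}. It compares the nonlinear equation with the cascade at every velocity scale, with an error which is small relative to the energy below that scale.

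Several tools come from earlier work. The cascade is a self-similar fragmentation of negative index, and the heat is the analogue of the mass lost to dust in the work of Filippov \cite{Fi}, Bertoin \cite{Be} and Haas \cite{Ha}. Collisions with a gas at rest were used formally to describe velocity tails in \cite{BM}. The use of the entropy dissipation to handle small relative velocities is due to Villani \cite{V98}, and it was applied to moments by Carlen, Carvalho and Lu \cite{CCL}. Section \ref{sec:static} uses the iterated gain term of Abrahamsson \cite{Ab} and the compactness theorem of Lions \cite{Li}.

\section{Main results}

After the usual symmetrization we may suppose that $b(\cos\theta)=0$ for $\theta>\pi/2$. We assume that
\begin{equation}\label{as:B}
-3\le\gamma<0,\qquad -2\le\nu<2,\qquad b(\cos\theta)\asymp\theta^{-2-\nu}\quad\text{on }(0,\pi/2],
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. We write
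$$
\kappa=-\gamma,\qquad p=\gamma+\nu,\qquad p_+=\max(p,0),\qquad \jb v=(1+|v|^2)^{1/2}.
$$
The initial datum is a probability density such that
\begin{equation}\label{as:f0}
\int f_0\,\big(\jb v^\alpha+|\log f_0|\big)\,dv<\infty\quad\text{for some }\alpha\in(p_+,2).
\end{equation}
If its energy is finite, we choose the frame in which $\int vf_0\,dv=0$. If its energy is infinite, no centering is needed.

\begin{rmk}
The kernels with $\nu<0$ satisfy Grad's cut-off assumption, and $\nu=-2$ includes isotropic scattering. A repulsive force $r^{-n}$ with $2<n<5$ gives $\gamma=\frac{n-5}{n-1}$ and $\nu=\frac2{n-1}$, see \cite{V02}. Thus all soft inverse power laws are covered, with $p=\frac{n-3}{n-1}<\frac12$. The exponent $p$ appears because a particle of large speed $|v|$ gives kicks of unit size to the others at a rate of order $|v|^p$.
\end{rmk}

Put $F=ff_*$, $F'=f'f'_*$ and $\Delta\vf=\vf'+\vf'_*-\vf-\vf_*$. The entropy, its dissipation and the weak form of $Q$ are
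\begin{gather*}
H(f)=\int f\log f\,dv,\qquad D(f)=\frac14\iiint B\,(F'-F)\log\frac{F'}F\,d\sigma\,dv_*\,dv,\\
\jb{Q(f,f),\vf}=\frac14\iiint B\,(F-F')\,\Delta\vf\,d\sigma\,dv_*\,dv .
\end{gather*}
We use the H-solutions of \cite{V98}, with the moment of order $\alpha$ in place of the energy.

\begin{definition}\label{def:sol}
A measurable family of probability densities $f(t)$, $t\ge0$, is a weak solution of \eqref{eq} if $\int\jb v^\alpha f(t)\,dv$ is locally bounded and, for all $t\ge0$ and $\vf\in C_c^\infty(\RR)$,
$$
H(f(t))+\int_0^tD(f)\,d\tau\le H(f_0),\qquad \int\vf\,(f(t)-f_0)\,dv=\int_0^t\jb{Q(f,f),\vf}\,d\tau .
$$
It is called regular if, moreover, $H(f(t))$ is nonincreasing and $\|f(t)\|_{L^{q_0}}\le Ct^N$ for some $q_0>1$, $C$, $N$ and all $t\ge1$.
\end{definition}

The weak form converges absolutely, see \eqref{weakbound} below.

\begin{theorem}[Existence of solutions]\label{thm:exist}
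Under assumptions \eqref{as:B}--\eqref{as:f0}, problem \eqref{eq} has a weak solution. If $B$ comes from an inverse power law with $2<n<5$ and $\sqrt{f_0}\in H^1(\RR)$, it has a regular weak solution.
\end{theorem}

The temperature is described by means of the numbers
$$
\lambda_a=\int_{S^2}b(\cos\theta)\Big(\cos^a\frac\theta2+\sin^a\frac\theta2-1\Big)\,d\sigma .
$$
For $a<2$ they are the growth rates in \cite{BC1,CK}. We need them for $a>2$, where they are negative. We recall in Section \ref{sec:linear} that there is exactly one probability distribution function $\Psi$ on $(0,\infty)$ with
\begin{equation}\label{moments}
\int_0^\infty y^n\,d\Psi(y)=\frac{n!}{|\lambda_{2+\kappa}\lambda_{2+2\kappa}\cdots\lambda_{2+n\kappa}|},\qquad n=1,2,\dots
\end{equation}
For example, if $b$ is constant and $\int b\,d\sigma=1$, this is the gamma distribution with shape parameter $1+4/\kappa$. Define
\begin{equation}\label{T}
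T(t)=\frac13\int_{\RR}|v|^2\,\Psi\big(t|v|^\gamma\big)f_0(v)\,dv,\qquad M_T(v)=\frac{e^{-|v|^2/2T}}{(2\pi T)^{3/2}} .
\end{equation}
The function $T$ is finite and increases to $\frac13\int|v|^2f_0\,dv\in(0,\infty]$. The following theorem is our main result.

\begin{theorem}[Large time asymptotics of solutions]\label{thm:main}
Assume \eqref{as:B}--\eqref{as:f0}. Every weak solution of \eqref{eq} satisfies
\begin{equation}\label{cesaro}
\lim_{t\to\infty}\frac1t\int_0^t\|f(\tau)-M_{T(\tau)}\|_{L^1}\,d\tau=0 .
\end{equation}
Every regular weak solution satisfies
\begin{equation}\label{alltimes}
\lim_{t\to\infty}\|f(t)-M_{T(t)}\|_{L^1}=0,\qquad \lim_{t\to\infty}\big(H(f(t))-H(M_{T(t)})\big)=0 .
\end{equation}
\end{theorem}

Relation \eqref{cesaro} is equivalent to convergence along a set of times of density one. We do not know whether exceptional times can occur for weak solutions which are not regular.

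\begin{corollary}[Power tails]\label{cor:power}
If $\int_{|v|>r}f_0\,dv\sim Ar^{-a}$ as $r\to\infty$, with $A>0$ and $p_+<a<2$, then the temperature in Theorem \ref{thm:main} satisfies
$$
T(t)\sim\frac{aA}{3(2-a)}\Big(\int_0^\infty y^{-(2-a)/\kappa}\,d\Psi(y)\Big)\,t^{(2-a)/\kappa}.
$$
\end{corollary}

\begin{corollary}[No self-similar solutions]\label{cor:self}
Under \eqref{as:B}--\eqref{as:f0}, no weak solution with infinite energy has the form $f(t,v)=\ell(t)^{-3}f_0(v/\ell(t))$.
\end{corollary}

The method also gives new information when the energy is finite. The known results on the trend to equilibrium for soft potentials use higher moments to prevent the energy from escaping to large velocities, see \cite{TV,CCL,CDH}. For general weak solutions, time-averaged convergence was proved in \cite{CCL} under a moment of order greater than $2+|\gamma|$. No such moment is needed.

\begin{theorem}[Finite energy]\label{thm:finite}
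Assume \eqref{as:B}--\eqref{as:f0} and $\int|v|^2f_0\,dv=3T_\infty<\infty$. For every weak solution there is a constant $C$ such that
\begin{equation}\label{UI}
\sup_{t\ge0}\int_{|v|>2r}|v|^2f(t)\,dv\le C\int_{|v|>r}|v|^2f_0\,dv+Cr^{-1/4}\qquad\text{for all }r\ge1 .
\end{equation}
Moreover, as $t\to\infty$, we have $\jb v^2f(t)\rightharpoonup\jb v^2M_{T_\infty}$ weakly in $L^1$, and
$$
\int_t^{t+1}\big\|\jb v^2\big(f(\tau)-M_{T_\infty}\big)\big\|_{L^1}\,d\tau\to0 .
$$
\end{theorem}

Finally, we consider the Landau equation
\begin{equation}\label{landau}
\partial_tf=\nabla\cdot\int_{\RR}|z|^\gamma\big(|z|^2\,{\rm Id}-z\otimes z\big)\big(f_*\nabla f-f\,(\nabla f)_*\big)\,dv_* .
\end{equation}
Its weak form and its dissipation are recalled in Section \ref{sec:landau}.

\begin{theorem}[Landau equation]\label{thm:landau}
Let $-3\le\gamma<0$. Theorems \ref{thm:exist}, \ref{thm:main}, \ref{thm:finite} and both corollaries hold for \eqref{landau}, with $p=\gamma+2$ and $\Psi(y)=1-(1-2\kappa y)_+^{2/\kappa}$. Regular solutions exist whenever $f_0$ satisfies \eqref{as:f0} and $\sqrt{f_0}\in H^1$. In the Coulomb case $\gamma=-3$, any $\alpha\in(0,2)$ is allowed and
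$$
T(t)=\frac13\int_{\RR}\Big(|v|^2-\big(|v|^3-6t\big)_+^{2/3}\Big)f_0(v)\,dv .
$$
\end{theorem}

Below, $c$ and $C$ are positive constants which may change from line to line. We omit $dv$ when no confusion can arise, and along a solution we abbreviate $D(f(t))$ to $D$.

\section{Estimates of the collision operator}\label{sec:coll}

\subsection{Pointwise bounds}

We set
$$
\A\vf(v,v_*)=\int_{S^2}B\,\Delta\vf\,d\sigma,\qquad \|\vf\|_{k,q}=\max_{j\le k}\,\sup_v\,\jb v^{j-q}|\nabla^j\vf(v)| .
$$
In $\A\vf$ one integrates first over the azimuth of $\sigma$ around $z$. Our bounds for $\A\vf$ remain true with the absolute value inside the remaining integral over $\theta$.

\begin{lemma}\label{lem:point}
Let $\vf\in C^2(\RR)$ and $v\ne v_*$.
\begin{itemize}
\item[i.] If $|\nabla^2\vf|\le S$ on the ball with diameter $[v,v_*]$, then
$$
|\A\vf|\le CS|z|^{\gamma+2},\qquad\int B|\Delta\vf|^2\,d\sigma\le CS^2|z|^{\gamma+4}.
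$$
\item[ii.] If $p\le q\le2$, $|v|\ge\max(|v_*|,\frac14)$ and $|z|\ge|v|/2$, then
$$
|\A\vf(v,v_*)|\le C\|\vf\|_{2,q}|v|^q+C|\vf(v_*)| .
$$
\item[iii.] If $\vf$ has compact support, then $\int B|\Delta\vf|^2\,d\sigma\le C_\vf\jb z^{p_+}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two derivatives of $\sigma\mapsto\vf(V+|z|\sigma/2)+\vf(V-|z|\sigma/2)$ are bounded by $CS|z|^2$. Hence $|\Delta\vf|\le CS|z|^2\theta$, and the azimuthal mean of $\Delta\vf$ is $O(S|z|^2\theta^2)$. Since $\int\theta^2b\,d\sigma<\infty$, this proves i.

The jump $h=v'-v=v_*-v'_*$ has length $|z|\sin(\theta/2)$ and azimuthal mean $-z|h|^2/|z|^2$. It runs over a sphere through the origin, on which the set $\{|h|\le\varrho\}$ has area $\pi\varrho^2$ for $\varrho\le|z|$. By \eqref{as:B},
\begin{equation}\label{jump}
B\,d\sigma\le C|z|^p\,|h|^{-2-\nu}\,dS(h).
\end{equation}

In case ii we have $|z|\asymp|v|\asymp\jb v$. Let $\|\vf\|_{2,q}=1$ and let $y$ be $v$ or $v_*$, so that $\jb y\le C|z|$. We estimate the integral of $\vf(y\pm h)-\vf(y)$. For $|h|\le\jb y/2$, Taylor's formula bounds its azimuthal mean by $C\jb y^{q-2}|h|^2$. These jumps contribute at most
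$$
C|z|^p\jb y^{q-\nu}\le C|z|^p\jb y^{q-p}\le C|v|^q .
$$
For $|h|>\jb y/2$, the point $x=y\pm h$ satisfies $\jb x\le3|h|\le C|v|$. As $2+\nu\ge0$, the term $\vf(x)$ contributes at most
$$
C|z|^p\int\jb x^{q-2-\nu}\,dS(x)\le C|v|^q\int\jb x^{\gamma-2}\,dS(x)\le C|v|^q .
$$
Here we used $\gamma<0$ and the fact that any sphere meets a ball of radius $\varrho$ in a set of area at most $4\pi\varrho^2$. The term $\vf(y)$ contributes at most
$$
C|\vf(y)|\,|z|^p\int_{\jb y/2<\varrho<|z|}\varrho^{-1-\nu}\,d\varrho .
$$
If $\nu>0$, this is at most $C|z|^p\jb y^{q-\nu}\le C|v|^q$. If $\nu\le0$, it is at most $C|\vf(y)||z|^\gamma\log(2+|z|)\le C|\vf(y)|$. This proves ii.

Part iii follows from i if $|z|\le1$, and from \eqref{jump} and $|\Delta\vf|\le C_\vf\min(1,|h|)$ otherwise.
\end{proof}

Let $Z$ be a set of pairs $(v,v_*)$ defined by conditions on $|z|$ and $|V|$. Such a set is preserved by collisions. Since $\iiint B(\sqrt{F'}-\sqrt F)^2\le D(f)$, the Cauchy--Schwarz inequality gives
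\begin{equation}\label{CS}
\iiint_ZB\,|F-F'|\,|\Delta\vf|\le2D(f)^{1/2}\Big(\iiint_ZBF|\Delta\vf|^2\Big)^{1/2}.
\end{equation}
In particular, by Lemma \ref{lem:point}.iii, for $\vf\in C_c^\infty$ we have
\begin{equation}\label{weakbound}
|\jb{Q(f,f),\vf}|\le C_\vf D(f)^{1/2}\Big(\int\jb v^\alpha f\Big)^{1/2}.
\end{equation}
For such $\vf$, parts i and ii show that
\begin{equation}\label{Abound}
|\A\vf|\le C_{\vf,\delta}\big(\jb v^{p_+}+\jb{v_*}^{p_+}\big)\quad\text{if }|z|\ge\delta>0 .
\end{equation}
Suppose that $|z|$ is bounded below on the part of $Z^c$ where $\Delta\vf\not\equiv0$. Then
\begin{equation}\label{split}
\jb{Q(f,f),\vf}=\frac14\iiint_ZB\,(F-F')\,\Delta\vf+\frac12\iint_{Z^c}F\,\A\vf .
\end{equation}
To see this, restrict the integral over $Z^c$ to $\theta>\ve$, exchange the velocities before and after the collision in the term with $F'$, and let $\ve\to0$ using \eqref{Abound}.

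\subsection{Comparison with collisions against a gas at rest}

Let $\X$ be the space of smooth radial functions $\vf$ which are multiples of $|v|^2$ on the unit ball and satisfy $\|\vf\|_{k,p}<\infty$ for every $k$. We regard them also as functions of $x=|v|$. Fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $[0,1]$ and $\psi(x)=x^{p-2}$ for $x\ge2$, and put
$$
\chi(v)=|v|^2\psi(|v|),\qquad\omega(v)=\min(1,|v|),\qquad\vf_r(v)=r^2\vf(v/r),\qquad\Omega=v\cdot\nabla .
$$
Then $\chi\in\X$, and $\chi_r$ increases to $|v|^2$ as $r\to\infty$. On $\X$ we have
\begin{equation}\label{norms}
\|\vf\|_{k,p}\asymp\max_{j\le k}\,\sup_{v\ne0}\,|\Omega^j\vf|/\chi .
\end{equation}

In a collision with a particle at rest, the fraction $s=\sin^2(\theta/2)$ of the energy is transferred. The image of $b\,d\sigma$ under $\sigma\mapsto s$ is a measure $\beta(ds)\asymp s^{-1-\nu/2}\,ds$ on $(0,\frac12]$. For functions in $\X$ and their dilations we define
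$$
L\vf(v)=\A\vf(v,0)=|v|^\gamma\int\big(\vf(\sqrt{1-s}\,v)+\vf(\sqrt s\,v)-\vf(v)\big)\,\beta(ds).
$$
Note that $L\vf_r=r^\gamma(L\vf)_r$.

\begin{lemma}\label{lem:L}
The operator $L$ maps $\X$ to $\X$, and $\|L\vf\|_{k,p}\le C_k\|\vf\|_{k+2,p}$. Moreover, $L\chi\ge c(\chi_2-\chi)$.
\end{lemma}

\begin{proof}
The function $L\vf$ vanishes on the unit ball, and $|L\vf|\le C\|\vf\|_{2,p}\,\chi$ by Lemma \ref{lem:point}.ii. The derivatives are bounded by means of \eqref{norms} and the identity $\Omega L\vf=\gamma L\vf+L\Omega\vf$. Next, for $x\ge1$,
$$
L\chi(x)=x^{\gamma+2}\int\Big[(1-s)\big(\psi(\sqrt{1-s}\,x)-\psi(x)\big)+s\big(\psi(\sqrt s\,x)-\psi(x)\big)\Big]\beta(ds).
$$
Both terms are nonnegative. Keeping only the second one, for $s\le x^{-2}/2$, we get $L\chi(x)\ge cx^p(1-\psi(x))\ge c(\chi_2-\chi)(x)$.
\end{proof}

For $0<\delta\le1$, let $Z_\delta=\{|z|\le\delta|V|\}$. If $(v,v_*)\in Z_1$, all points of the ball with diameter $[v,v_*]$ have modulus between $|V|/2$ and $3|V|/2$. If $(v,v_*)\notin Z_1$, then $|z|\ge\frac23\max(|v|,|v_*|)$.

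\begin{lemma}\label{lem:lin}
For $\vf\in\X$ and $0<\delta\le1$,
$$
\big|1_{Z_\delta^c}\,\A\vf(v,v_*)-L\vf(v)-L\vf(v_*)\big|\le\frac C\delta\,\|\vf\|_{3,p}\big(\chi(v)\omega(v_*)+\chi(v_*)\omega(v)\big).
$$
\end{lemma}

\begin{proof}
Let $\|\vf\|_{3,p}=1$ and $|v_*|\le|v|$. On $Z_1$, all three terms vanish unless $|V|>2/3$. In that case $\chi(v)\omega(v_*)\asymp|V|^p$, and both values of $L\vf$ are $O(|V|^p)$. Since $\gamma+2\ge-1$, Lemma \ref{lem:point}.i gives $|\A\vf|\le C\delta^{-1}|V|^{p+\gamma}$ on $Z_1\setminus Z_\delta$. This proves the bound on $Z_1$.

Outside $Z_1$, all terms vanish if $|v|\le\frac12$, so let $|v|>\frac12$. If $|v_*|\ge\frac14$, we estimate the three terms separately by Lemmas \ref{lem:point}.ii and \ref{lem:L}. If $|v_*|<\frac14$, then $L\vf(v_*)=0$, and by translation invariance
$$
\A\vf(v,v_*)-L\vf(v)=\A\tilde\vf(z,0)+\big(L\vf(z)-L\vf(v)\big),\qquad\tilde\vf=\vf(\cdot+v_*)-\vf .
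$$
We have $\|\tilde\vf\|_{2,p}\le C|v_*|$ and $\tilde\vf(0)=\vf(v_*)$. By Lemma \ref{lem:point}.ii, the first term on the right is at most $C|v_*||v|^p+C\chi(v_*)$ in absolute value. The second is at most $C|v_*||v|^p$ because $\|L\vf\|_{1,p}\le C$.
\end{proof}

For a weak solution $f$ and $r>0$ we put
$$
E_r(t)=\int\chi_rf(t)\,dv,\qquad\mu_r(t)=\int\omega(v/r)f(t)\,dv\in(0,1].
$$
Thus $E_r$ is the energy below the scale $r$, and $\mu_r$ is small when most particles are much slower than $r$.

\begin{proposition}\label{prop:key}
Let $f$ be a weak solution and $r>0$. The moments differentiated below are locally absolutely continuous, and the inequalities hold for almost every $t$.
\begin{itemize}
\item[i.] Let $p\le q\le\alpha$ and let $\vf$ be smooth, with $\|\vf\|_{2,q}<\infty$. Suppose that $\vf$ is a linear combination of $v_1,v_2,v_3,|v|^2$ on the unit ball. Then
\begin{equation}\label{crude}
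\begin{split}
\Big|\frac d{dt}\int\vf(v/r)f\Big|\le{}&C\|\vf\|_{2,q}\big(r^\gamma+(r^\gamma D)^{1/2}\big)\int_{|v|>r/3}|v/r|^qf\\
&+Cr^\gamma\mu_r\int|\vf(v/r)|f .
\end{split}
\end{equation}
\item[ii.] For $\vf\in\X$,
\begin{equation}\label{key}
\Big|\frac d{dt}\int\vf_rf-\int(L\vf_r)f\Big|\le C\|\vf\|_{3,p}\,E_r\,\mu_r^{1/4}\,(r^\gamma+D).
\end{equation}
\end{itemize}
In particular, by Lemma \ref{lem:L},
\begin{equation}\label{flux}
\frac d{dt}E_r\ge c\,r^\gamma(E_{2r}-E_r)-CE_r\,\mu_r^{1/4}(r^\gamma+D).
\end{equation}
\end{proposition}

\begin{proof}
We write the proof for $r=1$. The sets $Z_\delta$ are invariant under dilations, so in general the only change is that $B$ is multiplied by $r^\gamma$.

Let $\vf$ be as in i; this includes $\vf\in\X$ with $q=p$. Then $\Delta\vf=0$ whenever the ball with diameter $[v,v_*]$ lies in the unit ball. Since $\gamma+4\ge1$, Lemma \ref{lem:point}.i gives
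$$
\int B|\Delta\vf|^2\,d\sigma\le C\delta\,\|\vf\|_{2,q}^2\,|v|^q|v_*|^q\,1_{|v|,|v_*|>1/3}\quad\text{on }Z_\delta .
$$
By \eqref{CS}, the first term in \eqref{split}, with $Z=Z_\delta$, is therefore bounded by
\begin{equation}\label{near}
C\|\vf\|_{2,q}\,(\delta D)^{1/2}\int_{|v|>1/3}|v|^qf .
\end{equation}

Fix a smooth function $\zeta$ with $1_{|v|\le1}\le\zeta\le1_{|v|\le2}$. The functions $\vf\,\zeta(\cdot/n)$ are bounded in $\|\cdot\|_{2,\alpha}$, and \eqref{split} applies to them. On $Z_\delta^c$, their images under $\A$ are bounded by $C_\delta(\jb v^\alpha+\jb{v_*}^\alpha)$. On $Z_\delta$, the pointwise bound behind \eqref{near} is uniform in $n$. By dominated convergence, $\int\vf f$ is absolutely continuous, and its derivative is the right-hand side of \eqref{split}.

For \eqref{crude}, take $\delta=1$ and use \eqref{near} and Lemma \ref{lem:point}.ii, recalling that $\A\vf=0$ if $|v|,|v_*|\le\frac12$.

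For \eqref{key}, write $\int(L\vf)f=\frac12\iint F\,\big(L\vf(v)+L\vf(v_*)\big)$. By \eqref{near} and Lemma \ref{lem:lin}, the left-hand side of \eqref{key} is at most
$$
C\|\vf\|_{3,p}\,E_r\big(\delta^{-1}r^\gamma\mu_r+(\delta r^\gamma D)^{1/2}\big).
$$
For almost every $t$ this holds for all rational $\delta\in(0,1]$, and we let $\delta\to\mu_r(t)^{1/2}$.
\end{proof}

\section{A priori bounds and existence of solutions}\label{sec:exist}

If $h\ge0$ has mass $m>0$, comparison with the dilations of $e^{-|v|^\alpha}$ in Gibbs' inequality gives
\begin{equation}\label{gibbs}
\int h\log h\ge m\log m-Cm-\frac{3m}\alpha\log\Big(\frac1m\int|v|^\alpha h\Big).
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $f$ be a weak solution and $\Lambda\ge1$. For $r\ge2$ and $t\le\Lambda r^\kappa$,
$$
\int_0^tD\,d\tau\le C\log r,\qquad\mu_r(t)\le Cr^{-\alpha/4},\qquad\int|v|^\alpha f(t)\le Cr^\alpha .
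$$
The constant depends only on $B$, $\alpha$, $\Lambda$ and a bound for the integral in \eqref{as:f0}.
\end{lemma}

\begin{proof}
Choose a smooth $\vf$, positive away from the origin, equal to $|v|^2$ for $|v|\le1$ and to $|v|^\alpha$ for $|v|\ge2$. Let $N(t)=\int\vf(v/r)f(t)$. Then $N(0)\le Cr^{-\alpha}$, and \eqref{crude} with $q=\alpha$ gives $N'\le C(r^\gamma+(r^\gamma D)^{1/2})N$. The number $\mathcal D=\int_0^{\Lambda r^\kappa}D\,d\tau$ is finite by \eqref{gibbs} and Definition \ref{def:sol}. By Gronwall's lemma,
$$
N(t)\le Cr^{-\alpha}\exp\big(C\mathcal D^{1/2}\big)\quad\text{for }t\le\Lambda r^\kappa .
$$
We also have $\int|v|^\alpha f\le Cr^\alpha(1+N)$. The entropy inequality and \eqref{gibbs} now yield $\mathcal D\le C\log r+C\mathcal D^{1/2}$. Hence $\mathcal D\le C\log r$ and $N\le Cr^{-\alpha/2}$. Finally, $\mu_r\le CN^{1/2}$ because $\omega^2\le C\vf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
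Data with finite energy and entropy have weak solutions which conserve the energy, see \cite{V98} and also \cite{CCL}. Let $f^n$ be such a solution whose datum is $f_0\zeta(\cdot/n)$, normalized to have mass one. Lemma \ref{lem:apriori} bounds the moment of order $\alpha$ and the total dissipation on bounded time intervals, uniformly in $n$. The entropy is bounded above. By \eqref{weakbound}, the functions $t\mapsto\int\vf f^n(t)$ are equicontinuous for each $\vf\in C_c^\infty$. By the Dunford--Pettis theorem, a subsequence satisfies $f^n(t)\rightharpoonup f(t)$ in $L^1$ for every $t$. Then also $f^nf^n_*\rightharpoonup ff_*$ in $L^1$.

The entropy inequality passes to the limit by lower semicontinuity, since $H$ is convex in $f$ and $D$ is convex in $F$. In the weak form we use \eqref{split} with $Z=\{|z|\le\delta\}$. By \eqref{CS} and Lemma \ref{lem:point}.i, the time integral of the first term is $O(\delta^{1/2})$, both for $f$ and uniformly for $f^n$. The second term converges by \eqref{Abound}, since $\alpha>p_+$. Thus $f$ is a weak solution.

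For inverse power laws we use the theorem of Imbert, Silvestre and Villani \cite{ISV}: a smooth, positive, rapidly decaying datum gives rise to a global smooth solution along which the Fisher information $4\|\nabla\sqrt f\|_{L^2}^2$ does not increase. We repeat the construction with these solutions, taking as data the normalized functions $(f_0\,\zeta(\cdot/n)^2)*M_{1/n}$. Their Fisher information is bounded, so $\sqrt{f^n(t)}$ is bounded in $H^1$ uniformly in $n$ and $t$. Consequently, $f^n(t)$ is bounded in $L^3$ and converges strongly in $L^1$. Together with the moment bound, this gives $H(f^n(t))\to H(f(t))$ for every $t\ge0$. Hence $f$ is regular.
\end{proof}

\section{The linear energy cascade}\label{sec:linear}

We solve $\partial_t\vf=L\vf$ by following a marked unit of energy, as is done for fragmentations in \cite{Be,Ha}. Let $\xi$ be the subordinator without drift whose L\'evy measure $\Pi$ is given by
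$$
\int h\,d\Pi=\int\Big[(1-s)\,h\big(-\tfrac\kappa2\log(1-s)\big)+s\,h\big(-\tfrac\kappa2\log s\big)\Big]\beta(ds).
$$
It is well defined because $\int s\,\beta(ds)<\infty$, and $\E e^{-n\xi_u}=e^{u\lambda_{2+n\kappa}}$. Put $I=\int_0^\infty e^{-\xi_u}\,du$. Writing $I^n$ as an integral over ordered times and using the independence of increments, we see that $\E I^n$ is the right-hand side of \eqref{moments}. These moments are at most $n!\,|\lambda_{2+\kappa}|^{-n}$, so they determine the law. Thus $\Psi(y)=\mathbb P(I\le y)$.

For $x>0$, define
$$
X_t=xe^{-\xi_u/\kappa}\quad\text{if }t=x^\kappa\int_0^ue^{-\xi_{u'}}\,du',\qquad X_t=0\quad\text{if }t\ge x^\kappa I .
$$
This is Lamperti's construction \cite{La} of a self-similar Markov process. The process is nonincreasing, and it jumps from $x$ to $\sqrt{1-s}\,x$ and to $\sqrt s\,x$ at the rates $x^\gamma(1-s)\beta(ds)$ and $x^\gamma s\,\beta(ds)$. Moreover, $\mathbb P_x(X_t=0)=\Psi(tx^\gamma)$. For functions in $\X$ and their dilations, let
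$$
P_t\vf(x)=x^2\,\E_x\big[\vf(X_t)/X_t^2\big],
$$
where $\vf(x)/x^2$ is extended to $x=0$ by continuity. The operators $P_t$ preserve positivity and form a semigroup. Dynkin's formula and the self-similarity read
\begin{equation}\label{dynkin}
P_t\vf=\vf+\int_0^tP_uL\vf\,du,\qquad P_t\vf_r=(P_{tr^\gamma}\vf)_r .
\end{equation}
The singularity of the rates at $x=0$ plays no role, since $\vf(x)/x^2$ is constant near $0$.

\begin{lemma}\label{lem:P}
We have $\chi\le P_t\chi\le e^{Ct}\chi$. If $\vf\in\X$, then $P_t\vf\in\X$, the map $t\mapsto P_t\vf$ is $C^1$ in every norm $\|\cdot\|_{k,p}$, and $\partial_tP_t\vf=LP_t\vf$.
\end{lemma}

\begin{proof}
The lower bound holds because $\psi$ and $X$ are nonincreasing. The upper bound follows from $L\chi\le C\chi$, \eqref{dynkin} and Gronwall's lemma.

On the unit ball, $P_t\vf=\vf$. By \eqref{dynkin}, $(P_t\vf)_r=P_{tr^\kappa}\vf_r$ is differentiable in $r$, and differentiation at $r=1$ gives
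$$
\Omega P_t\vf=P_t\big(\Omega\vf+\gamma t\,L\vf\big).
$$
The function in parentheses belongs to $\X$, so we can iterate. In view of \eqref{norms} and the bound on $P_t\chi$, we obtain $P_t\vf\in\X$, with all norms locally bounded in $t$. The same holds for $\partial_t^2P_t\vf=P_tL^2\vf$, which gives the regularity in time. Finally, we apply \eqref{dynkin} to $P_t\vf$ and differentiate $P_uP_t\vf$ at $u=0$.
\end{proof}

\begin{lemma}\label{lem:Psi}
Let $m=(2-p)/\kappa$.
\begin{itemize}
\item[i.] $\Psi(y)\asymp\min(1,y)^m$.
\item[ii.] $\Psi((1+\delta)y)/\Psi(y)\to1$ as $\delta\downarrow0$, uniformly in $y>0$.
\item[iii.] For every $\eta>0$ there is $\ve_0>0$ such that, whenever $r\le\ve_0t^{1/\kappa}$,
$$
x^2\Psi(tx^\gamma)\le P_t\chi_r(x)\le(1+\eta)\,x^2\Psi(tx^\gamma)\quad\text{for all }x>0 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
The lower bound in iii holds for all $r$, because it is the contribution of the event $X_t=0$. In particular $x^2\Psi(x^\gamma)\le P_1\chi(x)\le C\chi(x)$, which is the upper bound in i.

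Let $\overline\Pi(u)=\Pi((u,\infty))$. This function is nonincreasing and integrable. Since $m-1=(2-\nu)/\kappa$, assumption \eqref{as:B} gives $\overline\Pi(u)\asymp e^{-(m-1)u}$ for $u\ge1$. We use the identity of Carmona, Petit and Yor \cite{CPY}, according to which $I$ has the density
\begin{equation}\label{density}
\Psi'(y)=\E\big[\,\overline\Pi(\log(I/y));\ I>y\big].
\end{equation}
To check it, integrate the right-hand side against $y^{n-1}$, $n\ge1$. The result is $\E I^n\,|\lambda_{2+n\kappa}|/n=\E I^{n-1}$, and the moments determine the law.

By \eqref{density}, $\Psi'(y)\ge cy^{m-1}$ for small $y$, which completes the proof of i. For $y,\delta\le1$ we integrate \eqref{density} and treat the events $I>6y$ and $I\le6y$ separately:
$$
\Psi((1+\delta)y)-\Psi(y)\le C\delta y^m\,\E I^{1-m}+2y\,\Psi(6y)\int_0^\delta\overline\Pi(u)\,du .
$$
By i, $\E I^{1-m}$ is finite and the right-hand side is $o(1)\Psi(y)$. For $y\ge1$, part ii holds because $\Psi$ is continuous, positive and tends to $1$.

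It remains to prove the upper bound in iii. Choose $y_1$ with $(1+\eta)\Psi(y_1)\ge1$. If $\Lambda$ is large enough, then
$$
\psi(x)\le(1+\eta)\Psi(\Lambda x^\gamma)\quad\text{for all }x>0 .
$$
Indeed, this is clear if $\Lambda x^\gamma\ge y_1$. Otherwise $\Psi(\Lambda x^\gamma)\ge c_\eta\Lambda^mx^{p-2}$ by i, whereas $\psi(x)\le Cx^{p-2}$. By the Markov property, it follows that
$$
\E_x\psi(X_t/r)\le(1+\eta)\,\mathbb P_x\big(X_{t+\Lambda r^\kappa}=0\big)=(1+\eta)\,\Psi\big((t+\Lambda r^\kappa)x^\gamma\big).
$$
Since $\eta$ is arbitrary, ii completes the proof.
\end{proof}

With $R=t^{1/\kappa}$, Lemma \ref{lem:Psi} and the inequality $\chi\le C|v|^\alpha$ give
\begin{equation}\label{Tprop}
T(t)\asymp E_R(0)\le CR^{2-\alpha},\qquad T(2t)\le CT(t),\qquad\lim_{\delta\downarrow0}\,\sup_{t>0}\frac{T((1+\delta)t)}{T(t)}=1 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Let $e(r)=\int_{|v|\le r}|v|^2f_0$. Then $e(r)\sim\frac{aA}{2-a}r^{2-a}$ at infinity, and $e(r)\le Cr^{2-a}$ for all $r$. By Fubini's theorem, $3T(t)=\int e((t/y)^{1/\kappa})\,d\Psi(y)$. Since $(2-a)/\kappa<m$, Lemma \ref{lem:Psi}.i allows us to use dominated convergence.
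\end{proof}

\section{Densities with small entropy dissipation}\label{sec:static}

After rescaling to unit temperature we have no uniform bound on the entropy. Compactness must therefore come from the dissipation alone. The only property of $D$ used in this section is
\begin{equation}\label{Dlower}
D(g)\ge c\iint|z|^\gamma\int_{S^2}\big(\sqrt{g'g'_*}-\sqrt{gg_*}\big)^2\,d\sigma\,dv_*\,dv .
\end{equation}
It holds because $b\ge c$ on a hemisphere and $g'g'_*$ is even in $\sigma$. For a probability density $g$, put
$$
d(g)=\inf_{\ell\ge1}\Big(\ell^{\kappa/2}D(g)^{1/2}+\int_{|v|>\ell}g\Big).
$$

\begin{lemma}\label{lem:static}
Let $g_n$ be probability densities with $D(g_n)\to0$. Assume that they converge weakly to a probability measure $g_\infty$ with mean zero and energy $3T_0\in(0,\infty)$. Then $g_n\to M_{T_0}$ in $L^1$. Moreover, there is $C$ such that, for all large $n$ and all measurable sets $U$,
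\begin{equation}\label{nonconc}
\int_Ug_n\le C|U|^{2/3}+Cd(g_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma_{x,y}$ be the uniform probability measure on the sphere with diameter $[x,y]$. We use the auxiliary gain operator
$$
\Gamma(g,h)=\iint g(x)h(y)\,\omega(x-y)\,\Sigma_{x,y}\,dx\,dy,\qquad\|\Gamma(g,h)\|_{L^1}\le\|g\|_{L^1}\|h\|_{L^1},
$$
which corresponds to the kernel $\omega(z)/4\pi$. Write $g=g_n$, $G=\Gamma(g,g)$ and $e=|G-(\omega*g)g|$. Then
$$
\|e\|_{L^1}\le\frac1{4\pi}\iiint|g'g'_*-gg_*|\le Cd(g),
$$
where we used \eqref{Dlower} and the Cauchy--Schwarz inequality on $\{|z|\le2\ell\}$. The sequence is tight, so $d(g_n)\to0$.

{\it Step 1. Uniform integrability.} Since $g_\infty$ is not a Dirac mass, $\inf\omega*g_\infty>0$. Also $\omega*g_n\to\omega*g_\infty$ uniformly. Hence $g\le C(G+e)$ for large $n$. Inserting this inequality into the second argument of $G=\Gamma(g,g)$, we get
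\begin{equation}\label{iterate}
g\le C\,\Gamma(g,G)+C\,\Gamma(g,e)+Ce .
\end{equation}
By Archimedes' theorem, $\Sigma_{x,y}$ gives mass at most $\delta/|x-y|$ to a slab of width $\delta$. So $G$ gives mass at most $\delta$ to such a slab. For nonnegative $\vf\in C_c(\RR)$, the coarea formula gives
$$
|x-y|\int\vf\,d\Sigma_{x,y}=\lim_{\delta\to0}\frac1{2\pi\delta}\int\vf(w)\,1_{|(w-x)\cdot(w-y)|<\delta}\,dw .
$$
For fixed $x$ and $w$, the condition on $y$ defines a slab of width $2\delta/|w-x|$. Since $\omega(x-y)\le|x-y|$, Fatou's lemma shows that $\Gamma(g,G)\le\pi^{-1}g*|v|^{-1}$. The integral of this function over $U$ is at most $C|U|^{2/3}$. With \eqref{iterate} we obtain \eqref{nonconc}, and so the sequence $g_n$ is uniformly integrable.

{\it Step 2. Strong convergence.} A gain operator with an isotropic kernel, smooth and compactly supported in $z\ne0$, maps pairs of $L^2$ functions supported in a fixed ball boundedly into $H^1$, see \cite{Li,BD}. We truncate $g_n$ in size and in support, and approximate $\omega$ locally uniformly by such kernels. By Step 1, the errors are small in $L^1$ uniformly in $n$. Hence $\Gamma(g_n,g_n)$ is relatively compact in $L^1$. So is $g_n$, because $\|e\|_{L^1}\to0$ and $\omega*g_n$ converges uniformly to a function bounded below.

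Thus $g_n\to g_\infty$ in $L^1$. By \eqref{Dlower} and Fatou's lemma, $g_\infty(v')g_\infty(v'_*)=g_\infty(v)g_\infty(v_*)$ almost everywhere. A probability density of finite energy with this property is a Maxwellian, see \cite{V02}.
\end{proof}

\section{Large time asymptotics of solutions}\label{sec:asymp}

Throughout this section, $f$ is a weak solution.

\subsection{The energy released by the tail}

\begin{proposition}\label{prop:budget}
For every $\Lambda\ge1$, we have $E_r(t)=(1+o(1))\int(P_t\chi_r)f_0$ as $r\to\infty$, uniformly in $0\le t\le\Lambda r^\kappa$.
\end{proposition}

\begin{proof}
Let $G(\tau)=\int(P_{t-\tau}\chi_r)f(\tau)$ for $0\le\tau\le t$. The test function is $(P_u\chi)_r$ with $u=(t-\tau)r^\gamma\in[0,\Lambda]$. By Lemma \ref{lem:P}, we may apply \eqref{key} on the intervals of a partition of $[0,t]$ and let the mesh tend to zero. The term containing $L$ cancels with the time derivative of the test function. Since $E_r\le G$, we obtain
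$$
|G'|\le C_\Lambda\,G\,\mu_r^{1/4}(r^\gamma+D).
$$
By Lemma \ref{lem:apriori}, $|\log(G(t)/G(0))|\le C_\Lambda r^{-\alpha/16}\log r$.
\end{proof}

From now on, $t$ is large and $R=t^{1/\kappa}$. For $r\le R$ and $\tau\le2t$ we have
\begin{equation}\label{basic}
E_r(\tau)\le CT(t),\qquad\mu_r(\tau)\le C\Big(\frac{\sqrt{T(t)}}r+R^{-\alpha/4}\Big),\qquad\int_0^{2t}D\le C\log t .
\end{equation}
The first bound follows from $E_r\le E_R$, Proposition \ref{prop:budget}, Lemma \ref{lem:P} and \eqref{Tprop}. The other two follow from $\mu_r\le E_R^{1/2}/r+\mu_R$ and Lemma \ref{lem:apriori}. Next, given $\eta>0$, Proposition \ref{prop:budget} and Lemma \ref{lem:Psi}.iii show that, for each sufficiently small $\ve>0$ and all large $t$,
\begin{equation}\label{top}
\Big|\frac{E_r(\tau)}{T(\tau)}-3\Big|\le\eta\qquad\text{if}\quad\frac{\ve R}2\le r\le\ve R,\quad t\le\tau\le2t .
\end{equation}

We introduce the rescaled solution
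$$
g(t,v)=T(t)^{3/2}f\big(t,\sqrt{T(t)}\,v\big).
$$
By \eqref{basic} and Lemma \ref{lem:apriori}, with $\varrho=R/\sqrt{T(t)}\to\infty$,
\begin{equation}\label{tight}
\int\chi_\varrho\,g(t)\le C,\qquad\int_{|v|>K}g(t)\le CK^{-2}+CR^{-\alpha/4}\quad\text{for all }K\ge1 .
\end{equation}
The next proposition shows that the energy counted in \eqref{top} reaches the thermal scale, and that the mean velocity is negligible there.

\begin{proposition}\label{prop:thermal}
For every $K\ge1$,
\begin{align}
\limsup_{t\to\infty}\frac1t\int_t^{2t}\Big|\int\chi_K\,g(\tau)\,dv-3\Big|\,d\tau&\le CK^{-1/4},\label{thermal}\\
\limsup_{t\to\infty}\Big|\int v\,\zeta(v/K)\,g(t)\,dv\Big|&\le CK^{-1}.\label{mean}
\end{align}
\end{proposition}

\begin{proof}
Write $T=T(t)$. We integrate \eqref{flux} over $[t,2t]$ and use \eqref{basic}. For $\sqrt T\le r\le R$, this gives
$$
\frac1{tT}\int_t^{2t}(E_{2r}-E_r)\,d\tau\le C\Big(\frac rR\Big)^\kappa+C\Big(\frac{\sqrt T}r+R^{-\alpha/4}\Big)^{1/4}\Big(1+\Big(\frac rR\Big)^\kappa\log t\Big).
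$$
We sum over $r=r_j=2^jK\sqrt T$, $0\le j<J$, where $\ve R/2<r_J\le\ve R$. There are $O(\log t)$ terms. By \eqref{Tprop},
$$
(\sqrt T/r)^{1/4}(r/R)^\kappa\le(\sqrt T/R)^{\min(\kappa,1/4)}\le Ct^{-c}.
$$
Therefore
$$
\frac1{tT}\int_t^{2t}(E_{r_J}-E_{r_0})\,d\tau\le C\ve^\kappa+CK^{-1/4}+o(1).
$$
For $\tau\in[t,2t]$ and large $t$, the number $T(\tau)\int\chi_Kg(\tau)=E_{K\sqrt{T(\tau)}}(\tau)$ lies between $E_{r_0}(\tau)$ and $E_{r_J}(\tau)$. By \eqref{top}, the left-hand side of \eqref{thermal} is thus at most $\eta+C\ve^\kappa+CK^{-1/4}$. We let $\ve\to0$ and then $\eta\to0$.

For \eqref{mean}, put $W_r(\tau)=\int v\,\zeta(v/r)f(\tau)$. Inequality \eqref{crude}, with $\vf=v_i\zeta$ and $q=p$, gives
\begin{equation}\label{mom}
|W_r'|\le C\big(r^\gamma+(r^\gamma D)^{1/2}\big)\frac{E_r}r+Cr^\gamma\mu_rE_r^{1/2}.
\end{equation}
Hence
$$
|W_R(t)-W_R(0)|\le C(\log t)^{1/2}\,T/R+CR^{-\alpha/4}\sqrt T=o(\sqrt T).
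$$
We also have $W_R(0)=o(\sqrt T)$. If the energy is finite, this follows from $\int vf_0=0$. If it is infinite, then $T\to\infty$, and for every fixed $A$,
$$
|W_R(0)|\le A+C\sqrt T\Big(\int_{|v|>A}f_0\Big)^{1/2}.
$$
Finally, $|W_R(t)-W_{K\sqrt T}(t)|\le CE_R(t)/(K\sqrt T)\le C\sqrt T/K$.
\end{proof}

\subsection{Convergence to the Maxwellian}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $M=M_1$, so that $\|f(t)-M_{T(t)}\|_{L^1}=\|g(t)-M\|_{L^1}$.

{\it Step 1. Good times.} By scaling, $D(g(\tau))=T(\tau)^{\kappa/2}D(f(\tau))$. By \eqref{Tprop} and \eqref{basic}, the mean of this quantity over $[t,2t]$ is at most $Ct^{-\alpha/2}\log t$. Together with \eqref{thermal}, this shows that if the integers $j(t)$ tend to infinity slowly enough, the function
$$
\Theta_t(\tau)=t^{\alpha/4}D(g(\tau))+\sum_{j=0}^{j(t)}2^{j/8}\Big|\int\chi_{2^j}\,g(\tau)-3\Big|
$$
satisfies
\begin{equation}\label{Theta}
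\frac1t\int_t^{2t}\Theta_t(\tau)\,d\tau\le C_1\quad\text{for large }t .
\end{equation}
We call a sequence $\tau_n$ {\it good} if $\tau_n\in[t_n,2t_n]$ for some $t_n\to\infty$ with $\sup_n\Theta_{t_n}(\tau_n)<\infty$.

We claim that $g_n=g(\tau_n)\to M$ in $L^1$ along every good sequence. By \eqref{tight}, we may suppose that $g_n$ converges weakly to a probability measure $g_\infty$. For $\varrho\ge K$ we have $\chi_K/\chi_\varrho\le C(K/\min(|v|,\varrho))^{2-p}$. The first bound in \eqref{tight} thus gives $\int\chi_Kg_n\to\int\chi_K\,dg_\infty$. Hence $|\int\chi_{2^j}\,dg_\infty-3|\le C2^{-j/8}$ for every $j$, and $g_\infty$ has energy $3$. Its mean is zero by \eqref{mean}. As $D(g_n)\to0$, the claim follows from Lemma \ref{lem:static}.

For every $A$, the distance $\|g(\tau)-M\|_{L^1}$ therefore tends to zero uniformly on the set $\{\tau\in[t,2t]:\Theta_t(\tau)\le A\}$. By \eqref{Theta}, the rest of $[t,2t]$ has measure at most $C_1t/A$. Thus the mean of $\|g-M\|_{L^1}$ over $[t,2t]$ tends to zero, which implies \eqref{cesaro}.

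{\it Step 2. The entropy at good times.} From now on, $f$ is regular. Let $\tau_n$ be good. Taking for $\ell$ a small power of $t_n$ and using \eqref{tight}, we get $d(g_n)\le Ct_n^{-c}$. For $K\ge1$,
$$
\int g_n\log_+\frac{g_n}K\,dv=\int_K^\infty\Big(\int_{g_n>\lambda}g_n\,dv\Big)\frac{d\lambda}\lambda .
$$
By \eqref{nonconc}, the inner integral is at most $C\lambda^{-2/3}+Ct_n^{-c}$. By regularity and \eqref{Tprop}, it is also at most $\lambda^{1-q_0}t_n^{C}$. We use the first bound for $\lambda\le t_n^N$ and the second for $\lambda>t_n^N$, with $N$ large. The whole expression is then at most $CK^{-2/3}+o(1)$.

Fatou's lemma, applied to $g_n\log K-g_n\log\min(g_n,K)\ge0$, gives
$$
\limsup_n\int g_n\log\min(g_n,K)\le H(M).
$$
Adding the two estimates and letting $K\to\infty$, we obtain $\limsup_nH(g_n)\le H(M)$.

{\it Step 3. The entropy at all times.} Let $t_n\to\infty$ and $0<\delta<\frac12$. By \eqref{Theta} with $t=t_n/2$, there is a good sequence $\tau_n\in[(1-\delta)t_n,t_n]$. Since $H(g(t))=H(f(t))+\frac32\log T(t)$ and $H(f(t))$ is nonincreasing,
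$$
H(g(t_n))\le H(g(\tau_n))+\frac32\log\frac{T(t_n)}{T((1-\delta)t_n)} .
$$
By Step 2 and \eqref{Tprop}, letting $n\to\infty$ and $\delta\to0$ yields
\begin{equation}\label{Hupper}
\limsup_{t\to\infty}H(g(t))\le H(M).
\end{equation}

{\it Step 4. Conclusion.} Let $K=R^{\alpha/4}$, so that $K\sqrt{T(t)}=o(R)$. By \eqref{top}, $\int_{|v|\le K}|v|^2g(t)\le3+o(1)$. The restriction of $g(t)$ to $\{|v|>K\}$ has mass $O(t^{-c})$ by \eqref{tight}, and its moment of order $\alpha$ is $O(t^C)$ by Lemma \ref{lem:apriori}. By \eqref{gibbs}, its entropy is at least $-o(1)$. It follows that
\begin{align*}
H(g(t))&\ge\int_{|v|\le K}\Big(g\log\frac gM-g+M\Big)+\int_{|v|\le K}g\log M-o(1)\\
&\ge\int_{|v|\le K}\big(\sqrt g-\sqrt M\big)^2+H(M)-o(1).
\end{align*}
Comparison with \eqref{Hupper} gives both limits in \eqref{alltimes}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:self}]
For such a solution, \eqref{cesaro} shows that $f_0$ is a limit in $L^1$ of centered Maxwellians. Hence $f_0$ is a Maxwellian, and its energy is finite.
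\end{proof}

\subsection{Solutions with finite energy}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $E=3T_\infty$. Since $\chi_r\le P_t\chi_r\le|v|^2$, Proposition \ref{prop:budget} shows that $E_r(t)\to E$ as $r\to\infty$, locally uniformly in $t$. So the energy is conserved. Letting $r\to\infty$ in \eqref{mom}, we see that the momentum is conserved too. In particular $\mu_r\le\sqrt E/r$, and $\int_0^\infty D<\infty$ by \eqref{gibbs}.

Put $a_r=E-E_r-C_2r^{-1/4}$. If $C_2$ is large enough, \eqref{flux} gives
$$
a_r'\le-c\,r^\gamma(a_r-a_{2r})+Cr^{-1/4}D .
$$
Fix $t_1>0$ and let $S_r=\sup_{[0,t_1]}a_r$. By Duhamel's formula,
$$
S_r\le\max\big(a_r(0),S_{2r}\big)+Cr^{-1/4},
$$
with $C$ independent of $t_1$. We iterate this inequality along $r,2r,4r,\dots$ We have $a_{2^jr}(0)\le E-E_r(0)$ and $\limsup_jS_{2^jr}\le0$. Hence
$$
E-E_r(t)\le E-E_r(0)+Cr^{-1/4}\quad\text{for all }t\ge0 .
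$$
This implies \eqref{UI}, because $c|v|^21_{|v|>2r}\le|v|^2-\chi_r\le|v|^21_{|v|>r}$.

By \eqref{UI}, every weak limit of densities $f(\tau_n)$ has mean zero and energy $E$. Lemma \ref{lem:static} and \eqref{UI} then show that $\|\jb v^2(f(\tau_n)-M_{T_\infty})\|_{L^1}\to0$ whenever $D(f(\tau_n))\to0$. This norm is bounded and $\int_t^{t+1}D\to0$, so the last assertion of the theorem follows.

By \eqref{weakbound}, the oscillation of $\int\vf f$ on $[t,t+1]$ tends to zero for each $\vf\in C_c^\infty$. Thus $f(t)\to M_{T_\infty}$ in the sense of distributions. The family $\jb v^2f(t)$ is relatively weakly compact in $L^1$, by \eqref{UI} and the entropy bound. This gives the weak convergence.
\end{proof}

\section{The Landau equation}\label{sec:landau}

We describe a pair $(v,v_*)$ by $V$, $|z|$ and $\sigma=z/|z|$, and let $\nabla_\sigma$ and $\Delta_\sigma$ be the gradient and the Laplacian on $S^2$. In these coordinates, the dissipation and the weak form of \eqref{landau}, as defined in \cite{V98}, are
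\begin{align*}
D(f)&=8\iint|z|^\gamma\big|\nabla_\sigma\sqrt F\big|^2\,dv_*\,dv,\\
\jb{Q(f,f),\vf}&=-4\iint|z|^\gamma\sqrt F\,\nabla_\sigma\sqrt F\cdot\nabla_\sigma(\vf+\vf_*)\,dv_*\,dv .
\end{align*}
Weak and regular solutions are given by Definition \ref{def:sol} with these expressions.

\begin{proof}[Proof of Theorem \ref{thm:landau}]
The form of the collision operator entered the preceding proofs in four places, which we check in turn.

{\it Pointwise bounds.} Integration by parts on the spheres $S^2$ gives the analogue of \eqref{split}, with
\begin{align*}
\A\vf&=4|z|^\gamma\Delta_\sigma(\vf+\vf_*)\\
&=|z|^\gamma\big(|z|^2{\rm Id}-z\otimes z\big):\big(\nabla^2\vf(v)+\nabla^2\vf(v_*)\big)-4|z|^\gamma z\cdot\big(\nabla\vf(v)-\nabla\vf(v_*)\big).
\end{align*}
Up to a constant, \eqref{CS} holds with $|z|^\gamma|\nabla_\sigma(\vf+\vf_*)|^2$ in place of $\int B|\Delta\vf|^2d\sigma$. With this replacement, parts i and iii of Lemma \ref{lem:point} are immediate. In case ii, the terms evaluated at $y\in\{v,v_*\}$ are at most $C\|\vf\|_{2,q}|z|^{\gamma+2}\jb y^{q-2}\le C\|\vf\|_{2,q}|v|^q$.

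{\it The cascade.} If $\vf\in\X$ equals $a|v|^2$ on the unit ball, then
$$
L\vf(x)=-2x^{\gamma+1}\frac d{dx}\big(\vf(x)-ax^2\big).
$$
In particular $L\chi\ge4x^p(1-\psi(x))$, so Lemma \ref{lem:L} holds. Let $Y_t=(x^\kappa-2\kappa t)_+^{1/\kappa}$. The process $X$ now follows $Y_t$ and jumps to zero at a random time, with $\mathbb P_x(X_t>0)=Y_t^2/x^2$. Thus
$$
P_t\vf(x)=\vf(Y_t)+a(x^2-Y_t^2),\qquad\mathbb P_x(X_t=0)=\Psi(tx^\gamma),
$$
with $\Psi$ as in the statement. One checks \eqref{dynkin} by differentiation. Parts i and ii of Lemma \ref{lem:Psi}, with $m=1$, follow from the formula for $\Psi$. The proofs of Lemma \ref{lem:P} and Lemma \ref{lem:Psi}.iii are unchanged.

{\it The dissipation.} Inequality \eqref{Dlower} is the Poincar\'e inequality on $S^2$, applied to $\sqrt{gg_*}$ for fixed $V$ and $|z|$.

{\it Approximate solutions.} Weak solutions with finite energy are constructed in \cite{V98}. Guillen and Silvestre \cite{GS} proved that, for $-3\le\gamma<0$, smooth positive data bounded by a Maxwellian give rise to global smooth solutions with nonincreasing Fisher information. This replaces the result of \cite{ISV} in Section \ref{sec:exist}.

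All the other arguments of Sections \ref{sec:coll}--\ref{sec:asymp} use only these facts, the convexity of $D$ in $F$, and the behavior of the operator under translations and dilations.
\end{proof}

\end{document}
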